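\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}

\title{The maximum smoothed likelihood estimator\\ for interval censoring without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the pointwise limit distribution of the maximum smoothed likelihood estimator (MSLE) for interval censored data when the inspection times can be arbitrarily close and their number can be random. The limit is normal. Where the density of consecutive inspection times is positive on the diagonal, the rate is $(n\log n)^{-2/5}$ instead of $n^{-2/5}$, and this rate is minimax. The result includes the separated case 2 model, for which it corrects the published asymptotic bias. The proof rests on a comparison principle for the smoothed likelihood.
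\end{abstract}

\section{Introduction}

Groeneboom, Jongbloed and Witte \cite{GJW} proved that the maximum smoothed likelihood estimator (MSLE) of a distribution function is asymptotically normal, at rate $n^{-2/5}$, in the current status model. Groeneboom \cite[Theorem 4.1]{G14} extended this to interval censoring, case 2, under the assumption that the two inspection times are at least a fixed distance apart (the separated case). He left the nonseparated case open, and mentioned without treating it the mixed case model of \cite{SY}, in which the number of inspections is random.

Short observation intervals are known to change the problem. Birg\'e \cite{B} constructed a histogram estimator with rate $(n\log n)^{-1/3}$ for the nonseparated case, and its limit distribution and a local minimax bound are given in \cite{GK}. The same rate is conjectured for the ordinary MLE in \cite{GW}; see \cite{G25} for a recent account. Efficiency of the MLE for smooth functionals was proved in \cite{GG99}. For smoothed likelihood estimators in the nonseparated case we know only of the heuristic and numerical study of the smoothed MLE in \cite{GK}. Here we derive the limit distribution of the MSLE in the mixed case model with no separation assumption.

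The model is as follows. A hidden variable $X$ has distribution function $F_0$ on $[0,M]$. It is inspected at times $0<T_1<\dots<T_N<M$, where $(N,T_1,\dots,T_N)$ is independent of $X$ and $1\le N<\infty$. We observe these times and the cell $(L,R]$ of the resulting partition of $(0,M]$ that contains $X$. Put
\[
\Delta_1=1_{\{X\le T_1\}},\qquad \Delta_2=1_{\{T_1<X\le T_N\}},\qquad \Delta_3=1_{\{X>T_N\}}.
\]
We have $n$ independent observations, with law $P$ and empirical measure $\Pn$.

Let $g_1$ and $g_2$ be the densities of $T_1$ and $T_N$, and let $g$ be the density of the measure $\E\sum_{i<N}\delta_{(T_i,T_{i+1})}$ on $\mathcal T=\{(t,u):0\le t\le u\le M\}$. In case 2 we have $N=2$, and $g$ is the density of $(T_1,T_2)$. In the current status model $g=0$. Computing the intensity of the inspection times in two ways gives
\begin{equation}\label{balance}
g_1(t)+\int_0^tg(u,t)\,du=g_2(t)+\int_t^Mg(t,u)\,du .
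\end{equation}
The three types of observation have subdensities
\[
h_{01}=F_0g_1,\qquad h_{02}=(1-F_0)g_2,\qquad h_0(t,u)=\{F_0(u)-F_0(t)\}g(t,u).
\]
As in \cite{G14}, they are estimated by
\[
\tilde h_{n1}(t)=\{\Pn\Delta_1k_t(R)\}_+,\qquad \tilde h_{n2}(t)=\{\Pn\Delta_3k_t(L)\}_+,\qquad
\tilde h_n(t,u)=\{\Pn\Delta_2k_t(L)k_u(R)\}_+ .
\]
Here $b=b_n$ is a bandwidth, $k_t(x)=K_b(t-x)=b^{-1}K((t-x)/b)$ for $t\in[b,M-b]$, and $k_t$ is a boundary kernel for other $t$. The MSLE $\hat F_n$ is any (measurably chosen) maximizer of
\begin{equation}\label{ell}
\ell(F)=\int_0^M\tilde h_{n1}\log F+\int_0^M\tilde h_{n2}\log(1-F)+\iint_{\mathcal T}\tilde h_n(t,u)\log\{F(u)-F(t)\}\,dt\,du
\end{equation}
over nondecreasing $F:[0,M]\to[0,1]$. Since $\ell(F_0)>-\infty$ and the integrands are nonpositive, a maximizer exists by Helly's theorem and Fatou's lemma. Normalizing the three estimates to have total mass one, as in \cite{G14}, does not change the maximizers.

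\subsection{The difficulty in the nonseparated case}

The proof in \cite{G14} solves the score equation of \eqref{ell} by the implicit function theorem in $C[0,M]$, and then checks that the solution is monotone. Separation keeps the denominators $F(u)-F(t)$ in that equation away from zero. Without it, the linearized equation has a kernel of order $|t-u|^{-1}$, which is not integrable. Smoothing adds a stronger singularity, of order $b|t-u|^{-2}$, because $\tilde h_n$ does not vanish on the diagonal.

We shall not solve the score equation. We show instead that an increasing function with negative score lies essentially above $\hat F_n$, and one with positive score essentially below it. We then construct two such functions which are close enough to determine the limit distribution. No regularity of $\hat F_n$ beyond monotonicity is used.

\subsection{Conditions}

The following two conditions are assumed throughout.

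\begin{condition}\label{c1}
\textup{(i)} $F_0(0)=0$ and $F_0(M)=1$. On $(0,M)$ the density $f_0$ is bounded away from zero and has a bounded continuous derivative.

\textup{(ii)} $g_1$ and $g_2$ have Lipschitz derivatives on $[0,M]$, and $g$ has a Lipschitz gradient on $\mathcal T$.

\textup{(iii)} The function $p=(1-F_0)g_1+F_0g_2$ is positive on $[0,M]$.
\end{condition}

\begin{condition}\label{c2}
$K$ is a symmetric Lipschitz probability density on $\mathbb R$, vanishing outside $[-1,1]$. For $t,t'\in[0,M]$, the function $k_t$ vanishes outside $[t-b,t+b]$, and
\[
\int_0^Mk_t(x)\,dx=1,\quad \int_0^M(x-t)k_t(x)\,dx=0,\quad |k_t|\le \frac Cb,\quad |k_t-k_{t'}|\le \frac{C|t-t'|}{b^2}.
\]
For some $\nu>0$ and all large $n$, we have $n^{-1/3+\nu}\le b_n\le n^{-\nu}$.
\end{condition}

The assumptions of \cite[Theorem 4.1]{G14} imply Condition \ref{c1}, and the triweight kernel with the boundary correction used there satisfies Condition \ref{c2}. Condition \ref{c1} also allows the order statistics of any fixed number of independent times with a common smooth positive density. It allows as well a Poisson process with smooth positive intensity, conditioned to have at least one point.

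Section \ref{s2} gives the comparison principle and the integral equation for the bias. Section \ref{s3} contains the limit theorem, the minimax result and confidence intervals. The technical proofs are in the Appendix.

\section{A comparison principle and the integral equation}\label{s2}

Unless stated otherwise, a function on $\mathcal T$ is extended to $[0,M]^2$ by symmetry. We write $\|\cdot\|$ for the supremum norm and $G[t,u]=\{G(t)-G(u)\}/(t-u)$. Put $a=n^{-3}$. For strictly increasing $G$ on $[0,M]$ define
\[
H_G(t)=\int_{|u-t|>a}\frac{\tilde h_n(t,u)}{G(t)-G(u)}\,du,\qquad
\nab_G=\tilde h_{n1}(1-G)-\tilde h_{n2}G+G(1-G)H_G .
\]
Apart from the truncation at $a$, this is the rescaled score of \cite[Section 2]{G14}. We do not require $G$ to take values in $[0,1]$.

\begin{lemma}\label{comparison}
Suppose that $\tilde h_n\le C_0$ and $C_0^{-1}\le G[t,u]\le C_0$ for all $t\ne u$. There is a constant $C=C(C_0,M)$ such that, for large $n$:

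\textup{(i)} if $G(0)>0$ and $\nab_G\le-1/n$ on $[0,M]$, then $\hat F_n\le G+C/n$ on $[b,M-b]$;

\textup{(ii)} if $G(M)<1$ and $\nab_G\ge1/n$ on $[0,M]$, then $\hat F_n\ge G-C/n$ on $[b,M-b]$.
\end{lemma}

The proof is an instance of the lattice argument for supermodular functions \cite{T}.

\begin{proof}
Part (ii) follows from (i) by the reflection $F\mapsto1-F(M-\cdot)$. For (i), put $D=(\hat F_n-G)_+$ and $F^*=\hat F_n\wedge G$. The function $F^*$ is admissible in \eqref{ell}.

For $t<u$, the numbers $F^*[t,u]$ and $(G+D)[t,u]$ have the same sum as $\hat F_n[t,u]$ and $G[t,u]$, and both are at least the minimum of the latter two. Their product is therefore at least $\hat F_n[t,u]G[t,u]$. Wherever $\hat F_n[t,u]>0$, hence almost everywhere on $\{\tilde h_n>0\}$, this gives
\[
\log\frac{\hat F_n[t,u]}{F^*[t,u]}\le\log\Bigl(1+\frac{D[t,u]}{G[t,u]}\Bigr)\le\frac{D[t,u]}{G[t,u]}.
\]
On $\{D>0\}$ we have $0<F^*=G<1$ and
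\[
\log\frac{\hat F_n}{G}\le\frac DG,\qquad \log\frac{1-\hat F_n}{1-G}\le-\frac D{1-G}.
\]
The total variation of $D$ is at most $1+C_0M$, so $\int|D[t,t+s]|\,dt\le1+C_0M$ for every $s>0$. Thus $\tilde h_n(t,u)D[t,u]/G[t,u]$ is integrable, and the strip $u-t\le a$ contributes at most $Ca$ to its integral. Applying Fubini's theorem outside the strip, we obtain
\[
0\le\ell(\hat F_n)-\ell(F^*)\le\int_{\{D>0\}}\frac{D\,\nab_G}{G(1-G)}+Ca\le-\frac4n\int D+Ca .
\]
Hence $\int D\le Cn^{-2}$. If $D(t)=z>0$ and $t\le M-b$, monotonicity of $\hat F_n$ gives $D\ge z/2$ on an interval of length $\min\{z/(2C_0),b\}$. So $z=O(1/n)$.
\end{proof}

The bias will be the solution of an integral equation. Define the Lipschitz functions
\[
d_0=\frac{F_0(1-F_0)}p,\qquad \kappa(t,u)=\frac{g(t,u)}{F_0[t,u]},\qquad c(t)=\kappa(t,t)=\frac{g(t,t)}{f_0(t)},
\]
and, for H\"older continuous $\phi$,
\[
\cL\phi(t)=\phi(t)+d_0(t)\int_0^M\kappa(t,u)\frac{\phi(t)-\phi(u)}{|t-u|}\,du .
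\]
On $\mathcal T$ put $q(x,y)=f_0(y)\partial_2g(x,y)-f_0(x)\partial_1g(x,y)$. Let $\dot g(t)=\frac{d}{dt}\{g(t,t)\}$ and
\begin{equation}\label{r}
\begin{split}
r(t)={}&f_0(t)\Bigl\{\frac{g_1'(t)}{F_0(t)}+\frac{g_2'(t)}{1-F_0(t)}\Bigr\}+\mathrm{p.v.}\!\int_0^M\frac{q(t,u)}{F_0(t)-F_0(u)}\,du\\
&-\tfrac32\dot g(t)-\tfrac12\partial_1g(0,t)-\tfrac12\partial_2g(t,M).
\end{split}
\end{equation}

\begin{lemma}\label{inteq}
\textup{(i)} For H\"older continuous $\phi$ we have $\inf\cL\phi\le\phi\le\sup\cL\phi$.

\textup{(ii)} The function $d_0r$ extends continuously to $[0,M]$, and the equation
\begin{equation}\label{gamma}
\cL\gamma=d_0r
\end{equation}
has a unique H\"older continuous solution $\gamma$. For each $\eta>0$ there is a Lipschitz function $\gamma_\eta$ with $\|\gamma_\eta-\gamma\|\le\|\cL\gamma_\eta-d_0r\|\le\eta$.
\end{lemma}

The operator $\cL$, the maximum principle (i) and the idea of regularizing the kernel come from Geskus and Groeneboom \cite{GG96,GG99}. The Appendix contains a proof under our conditions.

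\section{Asymptotic distribution}\label{s3}

\subsection{Main result and road map}

Let $\mu_2=\int u^2K(u)\,du$. For $t\in(0,M)$ define
\[
I_s(t)=\frac{g_1(t)}{F_0(t)}+\frac{g_2(t)}{1-F_0(t)}+\int_{|u-t|>s}\frac{g(t,u)}{|F_0(t)-F_0(u)|}\,du .
\]
The first two terms add up to $1/d_0(t)$. As $s\downarrow0$ we have $I_s(t)=2c(t)\log(1/s)+O(1)$. If $g(t,t)=0$, then $I_s(t)$ has a finite positive limit $I_0(t)$. With $\gamma$ given by \eqref{gamma}, put
\[
\sigma_n(t)^2=\frac{\int K^2}{nb_nI_{b_n}(t)},\qquad \beta(t)=\mu_2\bigl\{\tfrac12f_0'(t)+\gamma(t)\bigr\}.
\]

\begin{theorem}\label{main}
Assume Conditions \ref{c1} and \ref{c2}. If $t\in(0,M)$ and $b_n^2=O(\sigma_n(t))$, then
\[
\frac{\hat F_n(t)-F_0(t)-b_n^2\beta(t)}{\sigma_n(t)}\tod N(0,1).
\]
At finitely many distinct such points the convergence is joint, with independent limits. In particular:

\textup{(i)} If $g(t,t)>0$ and $b_n\sim c_0(n\log n)^{-1/5}$ with $c_0>0$, then
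\[
(n\log n)^{2/5}\{\hat F_n(t)-F_0(t)\}\tod N\Bigl(c_0^2\beta(t),\ \frac{5f_0(t)}{2c_0\,g(t,t)}\int K^2\Bigr).
\]

\textup{(ii)} If $g(t,t)=0$ and $b_n\sim c_0n^{-1/5}$ with $c_0>0$, then
\[
n^{2/5}\{\hat F_n(t)-F_0(t)\}\tod N\Bigl(c_0^2\beta(t),\ \frac1{c_0I_0(t)}\int K^2\Bigr).
\]
\end{theorem}

\begin{remark}
For current status data, $\gamma=f_0g_1'/g_1$, and (ii) is the limit found in \cite{GJW}. For a nonseparated example, take $F_0(t)=t$ on $[0,1]$, $N=2$ and $g=2$. Then $r(t)=2/(1-t)-2/t$, and substitution in \eqref{gamma} shows that $\gamma(t)=2t-1$.
\end{remark}

\begin{remark}\label{correction}
In the separated case 2 model, the variance in (ii) is that of \cite[Theorem 4.1]{G14}, but the bias is different. In that case one can write $\cL=\sigma_1(1-\mathcal K)$, where $\sigma_1=d_0I_0$ and $\mathcal K$ is a positive integral operator of norm less than one. The bias stated in \cite{G14} has the form $\beta_1+\mathcal K\beta_1$, which keeps only two terms of the series for $(1-\mathcal K)^{-1}$. Also, $\beta_1$ contains the second derivative of $h_0$ in only one of the two smoothed arguments. The Appendix gives separated models in which $\beta(t)$ is arbitrarily close to $\mu_2(2t-1)$, while $\beta_1(t)+\mathcal K\beta_1(t)$ is arbitrarily close to zero.
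\end{remark}

The proof has three steps. We linearize the score, we construct a ``toy estimator'' which nearly solves the linear equation, and we shift it up and down so that Lemma \ref{comparison} applies. Write
\[
\lambda=\log n,\qquad \epsilon=(nb)^{-1/2},\qquad \tau=\epsilon+b^2,\qquad \rho(t)=t\wedge(M-t),\qquad \|\phi\|_b=\|\phi\|+b\,\mathrm{Lip}(\phi).
\]
Condition \ref{c2} gives $\tau/b\le2n^{-\nu}$. We write $x\lesssim y$ if $x\le Cy$, and $x\prec y$ or $x=O_\prec(y)$ if $|x|\le C\lambda^Cy$. The constants are nonrandom and do not depend on $n$ or on the arguments of the functions involved. We always take $n$ large.

Extend $F_0$ to a $C^1$ function on $\mathbb R$, affine on each side of $[0,M]$, and put $F_b=K_b*F_0$. Then $\|F_b-F_0\|_b\lesssim b^2$. Let $Z_1,Z_2$ be independent with density $K$, and put
\[
Z=Z_1-Z_2,\qquad j(s)=s^{-2}\,\E(|s|+bZ)_+ .
\]
Then $0\le j(s)-1/|s|\le2bs^{-2}1_{\{|s|<2b\}}$. The function $h^*(t,u)=\kappa(t,u)j(t-u)\{F_0(t)-F_0(u)\}^2$ equals $h_0$ for $|t-u|\ge2b$, and accounts for the effect of smoothing near the diagonal. The corresponding version of $\cL$ is
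\[
\cL_n\phi(t)=\phi(t)+d_0(t)\int_0^M1_{\{|u-t|>a\}}\,\kappa(t,u)j(t-u)\{\phi(t)-\phi(u)\}\,du .
\]

For $\rho(t)\ge4b$, the random part of the score is $\xi(t)=(\Pn-P)\psi_t$, where
\begin{gather*}
\psi_t=\Delta_1\frac{K_b(t-R)}{F_0(t)}-\Delta_3\frac{K_b(t-L)}{1-F_0(t)}+\Delta_2\psi_t^*(L,R),\\
\psi_t^*(x,y)=\int_{u\in\mathbb R:\,|u-t|>a}\frac{K_b((t\wedge u)-x)K_b((t\vee u)-y)}{F_0(t)-F_0(u)}\,du .
\end{gather*}
We cut it off near the endpoints. Let $v=\lambda^{-6}$ and $\chi=\min\{1,(\rho/v-1)_+\}$, and set $\chi\xi=0$ where $\chi=0$. Let $\zeta$ be the piecewise linear interpolant of $\chi\xi$ on the grid $a\mathbb Z$, and put $\Xi(t)=\int_{-\infty}^t\zeta$.

\begin{lemma}\label{bounds}
We have $\|\zeta-\chi\xi\|\prec n^{-2}$. There are events $\Omega_n$, of probability tending to one, on which the following hold for all $t,u\in[0,M]$, with $s=|t-u|$:
\begin{gather}
|\tilde h_{n1}-h_{01}|(t)\lesssim\lambda\epsilon\sqrt{t+b}+b^2,\qquad |\tilde h_{n2}-h_{02}|(t)\lesssim\lambda\epsilon\sqrt{M-t+b}+b^2,\label{b1}\\
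|\tilde h_n-h^*|(t,u)\lesssim\lambda\epsilon\sqrt{1+s/b}+b^2+b\,1_{\{s<2b,\ \rho(t)<4b\}},\label{b2}\\
|\xi(t)|\lesssim\lambda\epsilon\rho(t)^{-1/2}\ \text{ if }\rho(t)\ge4b,\qquad \|\zeta\|_b\prec\epsilon,\qquad\|\Xi\|_b\prec\epsilon\sqrt b.\label{b3}
\end{gather}
\end{lemma}

The next two lemmas describe the score near $F_0$.

\begin{lemma}\label{linear}
On $\Omega_n$, for any possibly random $U=U_n$ with $\|U\|_b\prec\tau$,
\[
\bigl\|\nab_{F_0+U}-\nab_{F_0}+p\,\cL_nU\bigr\|\prec\tau^2/b .
\]
\end{lemma}

\begin{lemma}\label{score}
On $\Omega_n$, uniformly on $\{\rho\ge4b\}$,
\[
\nab_{F_b}/p=d_0\xi+\mu_2b^2d_0r+o(b^2)+O_\prec(\epsilon\sqrt b).
\]
On the rest of $[0,M]$ we have $|\nab_{F_b}|\lesssim\lambda(b^2+\epsilon\sqrt b)$.
\end{lemma}

We invert $\cL_n$ approximately by freezing its coefficients, a standard device for elliptic equations. Let $w=b^{1/4}$ and, for bounded functions on $\mathbb R$,
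\[
\cJ\phi(t)=\int_{a<|s|\le w}j(s)\{\phi(t)-\phi(t+s)\}\,ds .
\]
Then $\cJ=\Lambda(1-\Pi)$, where $\Lambda$ is a finite constant and $\Pi$ is convolution with a symmetric probability density. For $\theta\ge0$,
\[
S_\theta=(1+\theta\cJ)^{-1}=\sum_{k\ge0}\frac{(\theta\Lambda)^k}{(1+\theta\Lambda)^{k+1}}\Pi^k
\]
is convolution with a symmetric probability measure $\pi_\theta$, whose variance is $\theta\int_{a<|s|\le w}s^2j(s)\,ds\lesssim\theta w^2$. On $[v,M-v]$ put $m=I_w$ and $\theta=c/m$, and extend both functions continuously by constants to $\mathbb R$. Define
\[
\cS_t=\frac{\chi(t)}{m(t)}S_{\theta(t)},\qquad A_n(t)=(\cS_t\zeta)(t).
\]
Our toy estimator is $F_b+\mu_2b^2\gamma+A_n$.

\begin{lemma}\label{toy}
On $\Omega_n$ we have $\|A_n\|_b\prec\epsilon$ and $\|\cL_nA_n-d_0\chi^2\xi\|\prec\epsilon w$.
\end{lemma}

\begin{lemma}\label{clt}
For distinct $t_1,\dots,t_k\in(0,M)$, the vector $(A_n(t_i)/\sigma_n(t_i))_{i\le k}$ converges in distribution to a standard normal vector.
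\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
To absorb the larger score near the endpoints we use
\begin{equation}\label{omega}
\omega=\min\{1,(2-\rho/(4b))_+\},\qquad\text{which satisfies}\qquad \cL_n\omega=\omega+O(\lambda b).
\end{equation}
Indeed, $d_0\lesssim\rho$, and the integral in $\cL_n\omega(t)$ is $O(\lambda)$ if $\rho(t)\le16b$ and $O(b/\rho(t))$ otherwise.

Fix $\eta>0$ and take $\gamma_\eta$ from Lemma \ref{inteq}. Since $\gamma_\eta$ is Lipschitz, $\|\cL_n\gamma_\eta-\cL\gamma_\eta\|=O(\lambda b)$. Put
\[
\delta=2\eta\mu_2b^2+\epsilon/\lambda,\qquad G^\pm=F_b+\mu_2b^2\gamma_\eta+A_n\pm(\delta+\lambda^2b^2\omega).
\]
We work on $\Omega_n$. Then $\|G^\pm-F_0\|_b\prec\tau$, so the slopes of $G^\pm$ are bounded above and away from zero. Since $A_n$ vanishes at the endpoints, $G^+(0)>0$ and $G^-(M)<1$. By \eqref{b2}, $\tilde h_n$ is bounded.

Apply Lemma \ref{linear} to $G^\pm-F_0$ and to $F_b-F_0$, and subtract. Every term $O_\prec(\tau n^{-\nu/4})$ is $o(\delta)$, so Lemma \ref{toy} and \eqref{omega} give, uniformly on $[0,M]$,
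\[
\nab_{G^\pm}/p=\nab_{F_b}/p-\mu_2b^2\cL\gamma_\eta-d_0\chi^2\xi\mp(\delta+\lambda^2b^2\omega)+o(\delta).
\]
On $\{\rho\ge4b\}$, \eqref{b3} gives $|d_0(1-\chi^2)\xi|\lesssim\lambda\epsilon\sqrt v=o(\delta)$. By Lemma \ref{score}, the sum of the first three terms on the right is there at most $\eta\mu_2b^2+o(\delta)$ in absolute value. On $\{\rho<4b\}$ this sum is $O(\lambda b^2)+o(\delta)$, and $\omega=1$. In both regions,
\[
\nab_{G^+}\le-p\delta/3\le-1/n,\qquad \nab_{G^-}\ge p\delta/3\ge1/n .
\]
Lemma \ref{comparison} now yields
\begin{equation}\label{sandwich}
G^--C/n\le\hat F_n\le G^++C/n\qquad\text{on }[b,M-b].
\end{equation}

On a compact interval $J\subset(0,M)$ we have $\omega=0$ and $F_b=F_0+\frac12\mu_2b^2f_0'+o(b^2)$. Since $\eta$ is arbitrary,
\[
\sup_J\bigl|\hat F_n-F_0-b^2\beta-A_n\bigr|=o_p(b^2)+O_p(\epsilon/\lambda).
\]
For fixed $t$ we have $\sigma_n(t)\gtrsim\epsilon\lambda^{-1/2}$, so the general statement follows from Lemma \ref{clt}. In (i), $I_b(t)\sim\frac25c(t)\log n$, and in (ii), $I_b(t)\to I_0(t)$.
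\end{proof}

\subsection{Minimax rate and confidence intervals}

Fix the law of the inspection times. Let $\mathcal F$ consist of all $F$ that satisfy Condition \ref{c1}(i), $\|F'-f_0\|\le\frac12\inf f_0$ and $\|F''-f_0'\|\le1$.

\begin{theorem}\label{minimax}
Let $t\in(0,M)$. Take $b_n=(n\log n)^{-1/5}$ if $g(t,t)>0$, and $b_n=n^{-1/5}$ otherwise. Then
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}P_F\bigl\{|\hat F_n(t)-F(t)|>Cb_n^2\bigr\}=0 .
\]
Moreover, there is a $c_1>0$ such that every sequence of estimators $Y_n$ satisfies
\[
\liminf_{n\to\infty}\sup_{F\in\mathcal F}P_F\bigl\{|Y_n-F(t)|\ge c_1b_n^2\bigr\}\ge\tfrac14 .
\]
\end{theorem}

The variance can be estimated without knowing whether $g(t,t)$ is positive. Put
\[
\hat I_n(t)=\frac{\tilde h_{n1}(t)}{\hat F_n(t)^2}+\frac{\tilde h_{n2}(t)}{\{1-\hat F_n(t)\}^2}+\int_{|u-t|>2b_n}\frac{\tilde h_n(t,u)}{\{\hat F_n(t)-\hat F_n(u)\}^2}\,du .
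\]

\begin{corollary}
If $t\in(0,M)$ and $b_n=n^{-\alpha}$ with $1/5<\alpha<1/3$, then
\[
\Bigl\{nb_n\hat I_n(t)\Big/\!\int K^2\Bigr\}^{1/2}\{\hat F_n(t)-F_0(t)\}\tod N(0,1).
\]
\end{corollary}

\begin{proof}
On $\Omega_n$, \eqref{sandwich} gives $\hat F_n-F_0=o(b)$ on $[b,M-b]$, and monotonicity gives $O(b)$ elsewhere. Hence $\hat F_n[t,u]/F_0[t,u]\to1$ uniformly for $|u-t|>2b$. By \eqref{b2},
\[
\int_{|u-t|>2b}\frac{|\tilde h_n-h_0|(t,u)}{(t-u)^2}\,du\prec\tau/b .
\]
Together with \eqref{b1}, this shows that $\hat I_n(t)\sim I_{2b}(t)\sim I_b(t)$. Since $b^2=o(\sigma_n(t))$, Theorem \ref{main} gives the result.
\end{proof}

\section{Concluding remarks and open problems}

At points with $g(t,t)>0$, the limiting variance of the MSLE depends on the model only through $f_0(t)/g(t,t)$. The bias depends on the whole inspection scheme, through \eqref{gamma}. The leading term of $I_b(t)$ is only logarithmic, so at moderate sample sizes we would use $\hat I_n(t)$ in preference to the limiting constant in Theorem \ref{main}(i).

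Our construction needs the stochastic error to be smaller than the bandwidth, so that $G^\pm$ are increasing. This is the reason for the lower bound on $b_n$. The argument therefore does not settle the conjecture of \cite{GW} for the ordinary MLE, or the conjecture for the smoothed MLE recalled in \cite{G14}. It would be interesting to know whether Lemma \ref{comparison} has a version for the unsmoothed likelihood that is precise enough for these problems.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{inteq}]
At a maximum point of $\phi$ we have $\cL\phi\ge\phi$, and at a minimum point $\cL\phi\le\phi$. This proves (i) and uniqueness in (ii).

We first solve $\cL\phi=z$ for Lipschitz $z$. Replace $|t-u|$ by $|t-u|\vee h$, where $h>0$, and put $\Lambda_h(t)=d_0(t)\int\kappa(t,u)(|t-u|\vee h)^{-1}du$. After division by $1+\Lambda_h$, the equation is a fixed point equation for a contraction of $C[0,M]$. Its solution $\phi$ is Lipschitz, because the kernel is, and $\|\phi\|\le\|z\|$ as in (i).

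Substitute $u=t+s$ and differentiate in $t$. The limits of integration contribute $O(\|\phi\|)$, since $d_0(t)\lesssim t\wedge(M-t)$. Thus, almost everywhere,
\[
(1+\Lambda_h)|\phi'|\le\Lambda_h\|\phi'\|+\|z'\|+C\|\phi\|+C\int_0^M\min\{\|\phi'\|,2\|\phi\|/s\}\,ds,
\]
with $C$ independent of $h$. Splitting the integral at a small fixed $s$ bounds the last term by $\frac12\|\phi'\|+C'\|\phi\|$. Since $\Lambda_h$ is bounded, we may let $|\phi'(t)|$ approach its essential supremum, and we get $\|\phi'\|\lesssim\|z'\|+\|z\|$ uniformly in $h$. As $h\downarrow0$, the Arzel\`a--Ascoli theorem and dominated convergence give a solution of $\cL\phi=z$ with the same bound.

Next we show that $d_0r$ is H\"older continuous of order $1/2$. Only the principal value needs attention, as the other terms of $d_0r$ are Lipschitz. With the Lipschitz function $Q(t,u)=q(t,u)/F_0[t,u]$, it equals
\[
Q(t,t)\log\frac t{M-t}+\int_0^M\frac{Q(t,u)-Q(t,t)}{t-u}\,du .
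\]
When $t$ changes by $h$, the integrand changes by $O(\min\{1,h/|t-u|\})$. So the integral has modulus of continuity $O(h\log(1/h))$, and so does $d_0(t)\log\{t/(M-t)\}$.

By mollification, choose $z_h$ with $\|z_h-d_0r\|\lesssim h^{1/2}$ and $\|z_h'\|\lesssim h^{-1/2}$, and solve $\cL\phi_h=z_h$. Then $\|\phi_h'\|\lesssim h^{-1/2}$. By (i), $\phi_h$ has a uniform limit $\gamma$, and $\|\phi_h-\gamma\|\lesssim h^{1/2}$. These two bounds show that $\gamma$ and the $\phi_h$ are uniformly H\"older continuous of order $1/2$. Dominated convergence gives \eqref{gamma}, and we take $\gamma_\eta=\phi_h$ with $h$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds}]
If $P\psi^2\le V$ and $|\psi|\le B$, Bernstein's inequality gives
\[
|(\Pn-P)\psi|\le C_k\bigl(\sqrt{\lambda V/n}+\lambda B/n\bigr)
\]
with probability at least $1-n^{-k}$. All processes below have Lipschitz constants bounded by a power of $n$, so a union bound over a grid of polynomial size makes the inequality uniform. Note that $1/(nb^2)=\epsilon^2/b\le\epsilon$.

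\emph{The density estimates.} Taking positive parts does not increase the distance to a nonnegative function, so we may consider the linear estimates. For $\tilde h_{n1}(t)$ we have $V\lesssim(t+b)/b$ and $B\lesssim1/b$, and the bias is $O(b^2)$. This and the symmetric argument give \eqref{b1}.

For $\tilde h_n(t,u)$ we have $V\lesssim(s+b)/b^2$ and $B\lesssim b^{-2}$, which gives the first term of \eqref{b2}. If $s\ge2b$, the kernel window lies in $\mathcal T$, and the mean is $h_0+O(b^2)=h^*+O(b^2)$. If $s<2b$, the mean and $h^*$ are both $O(b)$. If in addition $\rho(t)\ge4b$, no boundary kernel is involved. Since $g(x,y)F_0[x,y]$ is Lipschitz, the mean is then
\[
\{g(t,u)F_0[t,u]+O(b)\}\,\E(s+bZ)_+=h^*(t,u)+O(b^2).
\]
This proves \eqref{b2}. We also include in $\Omega_n$ the bound, proved in the same way,
\begin{equation}\label{uncorrected}
|h_n^\circ(x,y)|\lesssim\lambda\epsilon\sqrt{1+(y-x)/b},\qquad h_n^\circ(x,y)=(\Pn-P)\Delta_2K_b(x-L)K_b(y-R),
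\end{equation}
for all real $x\le y$.

\emph{The process $\xi$.} We have
\[
\psi_t^*(x,y)=\int_a^\infty\Bigl\{\frac{K_b(t-s-x)K_b(t-y)}{F_0[t-s,t]}-\frac{K_b(t-x)K_b(t+s-y)}{F_0[t,t+s]}\Bigr\}\frac{ds}s .
\]
Put $z=y-x$, and let $1_t$ be the indicator that $x$ or $y$ is within $b$ of $t$. The expression in braces vanishes unless $1_t=1$ and $|s-z|\le2b$. It is $O(\min\{b^{-2},sb^{-3}\})$, and its derivative in $t$ is $O(b^{-3})$. Hence
\begin{equation}\label{psi}
|\psi_t^*(x,y)|\lesssim\frac{1_t}{b(z+b)},\qquad |\partial_t\psi_t^*(x,y)|\lesssim\frac{\lambda\,1_t}{b^2(z+b)} .
\end{equation}
In particular $\mathrm{Lip}(\chi\xi)\prec b^{-3}$, so $\|\zeta-\chi\xi\|\prec ab^{-3}\le n^{-2}$.

Now use $h_0(x,y)\lesssim z$. For $\psi_t$ we can take $V\lesssim(\lambda+1/\rho(t))/b$ and $B\lesssim b^{-2}$. For the difference quotient of $\chi(t)\psi_t$ over a cell of the grid $a\mathbb Z$ we can take $V,B\prec b^{-3}$. Finally,
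\[
\int|\chi(t)\psi_t|\,dt\prec1+\Delta_2/(R-L+b),
\]
so for $\int_{-\infty}^x\chi(t)\psi_t\,dt$ we can take $V\prec1$ and $B\prec1/b$. Since $n^{-1/2}=\epsilon\sqrt b$, these three choices give \eqref{b3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
We use the identity
\begin{equation}\label{identity}
\nab_G=(1-G)\{\tilde h_{n1}-g_1G\}-G\{\tilde h_{n2}-g_2(1-G)\}+G(1-G)\{H_G+g_1-g_2\}.
\end{equation}
Write $s=|t-u|$. By \eqref{balance}, \eqref{b2} and $|h^*-h_0|\lesssim b1_{\{s<2b\}}$,
\begin{equation}\label{crude}
\tilde h_n(t,u)\lesssim s+b,\qquad \|H_{F_0}+g_1-g_2\|\lesssim\lambda(\epsilon b^{-1/2}+b).
\end{equation}
Let $G=F_0+U$. Since $|U(t)-U(u)|\prec\tau s/(s+b)$, we have $G[t,u]\gtrsim1$ and
\[
\frac1{G(t)-G(u)}=\frac1{F_0(t)-F_0(u)}-\frac{U(t)-U(u)}{\{F_0(t)-F_0(u)\}^2}+O_\prec\Bigl(\frac{\tau^2}{s(s+b)^2}\Bigr).
\]
Integrate against $\tilde h_n(t,u)$ over $s>a$. The linear term contributes $O_\prec(\tau)$ and the remainder $O_\prec(\tau^2/b)$. By \eqref{b2}, replacing $\tilde h_n$ by $h^*$ in the linear term causes an error
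\[
\prec\frac{\tau^2}{\sqrt b}\int_a^M\frac{ds}{s\sqrt{s+b}}+\tau1_{\{\rho(t)<4b\}}\prec\frac{\tau^2}b+\tau1_{\{\rho(t)<4b\}}.
\]
Since $F_0(1-F_0)\lesssim\rho$ and $b\tau\le\tau^2/b$, it follows that
\[
F_0(1-F_0)(H_G-H_{F_0})=-p(\cL_nU-U)+O_\prec(\tau^2/b).
\]
Each expression in braces in \eqref{identity} is $O_\prec(\tau/b)$. So replacing $G$ by $F_0$ in the factors outside the braces costs $O_\prec(\tau^2/b)$. After this replacement, the first two terms differ from those of $\nab_{F_0}$ by exactly $-pU$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{score}]
With $s=|t-u|$, we have
\begin{equation}\label{denom}
\Bigl|\frac1{F_b(t)-F_b(u)}-\frac1{F_0(t)-F_0(u)}\Bigr|\lesssim\frac{b^2}{s(s+b)} .
\end{equation}
Hence $\|H_{F_b}-H_{F_0}\|\lesssim\lambda b^2$. The bound on $\{\rho<4b\}$ now follows from \eqref{identity}, \eqref{crude} and \eqref{b1}. From here on let $\rho(t)\ge4b$.

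In this proof $g$ denotes an extension from $\mathcal T$ to $\mathbb R^2$ with Lipschitz gradient, which exists by Whitney's theorem \cite[Chapter VI]{S}. For $x\le y$ put $V_1=x+bZ_1$, $V_2=y+bZ_2$ and
\[
\bar h(x,y)=\E\{F_0(V_2)-F_0(V_1)\}_+\,g(V_1,V_2).
\]
Put also $\bar h_i=K_b*h_{0i}$ and $\bar g_i=K_b*g_i$.

\emph{The random part.} If $\rho(u)\ge b$, then $\tilde h_n(t,u)=\bar h(t,u)+h_n^\circ(t,u)$. For $u$ within $b$ of an endpoint, both $h_n^\circ(t,u)$ and, if $u\in[0,M]$, $(\tilde h_n-\bar h)(t,u)$ are $O(\lambda\epsilon b^{-1/2}+b^2)$. For such $u$ we have $|t-u|\gtrsim\rho(t)\gtrsim F_b(t)\{1-F_b(t)\}$. These strips therefore contribute an error $O(\lambda\epsilon\sqrt b+b^3)$.

In the centered terms we replace $F_b$ by $F_0$, at a cost $O_\prec(\epsilon b)$, by \eqref{uncorrected} and \eqref{denom}. This gives
\[
\nab_{F_b}=F_0(1-F_0)\xi+\Gamma+O_\prec(\epsilon\sqrt b+b^3),
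\]
where $\Gamma$ is $\nab_{F_b}$ computed with $\bar h_1,\bar h_2,\bar h$ in place of the estimates.

\emph{The deterministic part.} Write the mean of a product as the product of the means plus the covariance, and expand both factors of the covariance to first order. This gives
\begin{gather*}
\bar h_1=F_b\bar g_1+\mu_2b^2f_0g_1'+O(b^3),\qquad \bar h_2=(1-F_b)\bar g_2-\mu_2b^2f_0g_2'+O(b^3),\\
\bar h(x,y)=\{F_b(y)-F_b(x)\}\bar g(x,y)+\mu_2b^2q(x,y)+e(x,y)+O(b^3).
\end{gather*}
Here $\bar g(x,y)=\E g(V_1,V_2)$, and $e(x,y)=\E\{F_0(V_1)-F_0(V_2)\}_+\,g(V_1,V_2)$ vanishes for $y-x\ge2b$. Hence
\begin{equation}\label{Gamma}
\Gamma=\mu_2b^2f_0\{(1-F_0)g_1'+F_0g_2'\}+F_b(1-F_b)(B_1+B_2+B_3)+O(\lambda b^3),
\end{equation}
where
\begin{gather*}
B_1=\bar g_1(t)-\bar g_2(t)+\int_0^t\bar g(u,t)\,du-\int_t^M\bar g(t,u)\,du,\\
B_2=\int_{|u-t|>a}\frac{\mu_2b^2q(t,u)}{F_b(t)-F_b(u)}\,du,\qquad B_3=\int_{|u-t|>a}\frac{e(t,u)}{F_b(t)-F_b(u)}\,du .
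\end{gather*}

For $B_1$ take $V_i=t+bZ_i$. Averaging \eqref{balance} and then expanding $g$ to first order, we get
\begin{align*}
B_1&=\E\Bigl[\int_{V_2}^{V_1}\{g(u,V_2)-g(V_1,u)\}\,du-\int_0^{bZ_1}g(u,V_2)\,du-\int_M^{M+bZ_2}g(V_1,u)\,du\Bigr]\\
&=-\mu_2b^2\bigl\{\dot g(t)+\tfrac12\partial_1g(0,t)+\tfrac12\partial_2g(t,M)\bigr\}+O(b^3).
\end{align*}
By \eqref{denom}, $B_2$ is $\mu_2b^2$ times the principal value in \eqref{r}, up to $O(\lambda b^3)$.

Finally, $B_3=\int_a^{2b}\{Q_s(t-s)-Q_s(t)\}\,ds/s$, where
\[
Q_s(x)=\E\Bigl[(bZ-s)_+\frac{F_0[V_1,V_2]}{F_b[x,x+s]}\,g(V_1,V_2)\Bigr],\qquad V_1=x+bZ_1,\quad V_2=x+s+bZ_2 .
\]
Let $x\in[t-s,t]$. The ratio in $Q_s(x)$ is $1+O(b)$, and the $x$-derivatives of its numerator and denominator are averages of $f_0'$ over $[t-3b,t+3b]$. If $\mathrm{osc}_n(t)$ is the oscillation of $f_0'$ on that interval, we obtain
\[
Q_s'(x)=\{\dot g(t)+O(b+\mathrm{osc}_n(t))\}\,\E(bZ-s)_+ .
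\]
Since $\int_0^{2b}\E(bZ-s)_+\,ds=\frac12\mu_2b^2$, it follows that
\[
B_3=-\tfrac12\mu_2b^2\dot g(t)+O\bigl(b^3+b^2\mathrm{osc}_n(t)\bigr).
\]
Condition \ref{c1}(i) gives $\sup_t\rho(t)\,\mathrm{osc}_n(t)\to0$. Substituting in \eqref{Gamma}, we find $\Gamma=\mu_2b^2F_0(1-F_0)r+o(b^2)$ uniformly, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{toy}]
We have $m\gtrsim1$. Substituting $u=t+s$ in $I_w$, and noting that $2w<v$, we see that $\mathrm{Lip}(m)\lesssim v^{-2}+\lambda$. So $\theta$ and $\chi/m$ are bounded, with Lipschitz constants $O_\prec(1)$. The bound on $j$ gives $\|\cJ\phi\|\lesssim\lambda\|\phi\|_b$. The $S_\theta$ are convolutions with probability measures, and $S_\theta-S_{\theta'}=(\theta'-\theta)S_\theta S_{\theta'}\cJ$. Therefore
\begin{equation}\label{freeze}
\|\cS_t\phi\|_b\lesssim\|\phi\|_b,\qquad \|\cS_t\phi-\cS_u\phi\|\prec|t-u|\,\|\phi\|_b .
\end{equation}
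Taking $\phi=\zeta$ gives $\|A_n\|_b\prec\epsilon$. Taking $\phi=\Xi$ shows that $t\mapsto(\cS_t\Xi)(t)$ is Lipschitz, is $O_\prec(\epsilon\sqrt b)$, and has derivative $A_n+O_\prec(\epsilon\sqrt b)$ almost everywhere. Thus
\begin{equation}\label{primitive}
\sup_{x,y\in[0,M]}\Bigl|\int_x^yA_n\Bigr|\prec\epsilon\sqrt b .
\end{equation}

The function $u\mapsto1_{\{|u-t|>w\}}\kappa(t,u)/|t-u|$ has supremum and total variation $O(1/w)$. By \eqref{primitive} and integration by parts, its integral against $A_n$ is $O_\prec(\epsilon\sqrt b/w)=O_\prec(\epsilon w)$. Since $m=I_w$ wherever $A_n\ne0$,
\[
\cL_nA_n(t)=d_0(t)\Bigl[m(t)A_n(t)+\int_{a<|u-t|\le w}\kappa(t,u)j(t-u)\{A_n(t)-A_n(u)\}\,du\Bigr]+O_\prec(\epsilon w).
\]
If $\rho(t)\le w$, the bracket and $\chi(t)$ both vanish. Otherwise, replace $\kappa(t,u)$ by $c(t)$, and then $A_n(u)=(\cS_u\zeta)(u)$ by $(\cS_t\zeta)(u)$. By \eqref{freeze}, the total error is $\prec\epsilon\int_a^wsj(s)\,ds\prec\epsilon w$. The bracket becomes
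\[
m(t)\{(1+\theta(t)\cJ)\cS_t\zeta\}(t)=\chi(t)\zeta(t).
\]
Since $\|\zeta-\chi\xi\|\prec n^{-2}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clt}]
Fix $t$ and an interval $J=[t-2r_0,t+2r_0]\subset(0,M)$. Constants may now depend on $J$, and $\|\cdot\|_2$ is the $L_2$ norm of a random variable. For $\phi$ supported in $J$ put
\[
W(\phi)=(\Pn-P)\Bigl\{\frac{\Delta_1\phi(R)}{F_0(R)}-\frac{\Delta_3\phi(L)}{1-F_0(L)}+\Delta_21_{\{R-L>4b\}}\frac{\phi(R)-\phi(L)}{F_0(R)-F_0(L)}\Bigr\}.
\]
Computing the second moment of the summand gives
\begin{equation}\label{W}
\|W(\phi)\|_2^2\lesssim\frac\lambda n\int\phi^2 .
\end{equation}

Write $W_u=W(1_JK_b(u-\cdot))$. The summand of $W_t$ is $O(b^{-2})$, its mean is $O(1)$, and its second moment is
\[
\int K_b(t-x)^2I_{4b}(x)\,dx\sim b^{-1}I_b(t)\int K^2 .
\]
The summands for two distinct fixed points have covariance $O(1)$. Since $1/(nb^2)=o(\epsilon)$, Lindeberg's theorem shows that the variables $W_{t_i}/\{I_b(t_i)\sigma_n(t_i)\}$ converge jointly to independent standard normals. It remains to prove
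\begin{equation}\label{goal}
\|A_n(t)-W_t/I_b(t)\|_2=o(\sigma_n(t)).
\end{equation}

Let $|u-t|\le r_0$. On an observation with $\Delta_2=1$ and $z=R-L$, the summands of $\xi(u)$ and $W_u$ differ by $O(1_u/(z+b)^2)$. For $z\le4b$ this is \eqref{psi}. For $z>4b$ it holds because the denominator in $\psi_u^*$ is $\pm\{F_0(R)-F_0(L)\}+O(b)$. The terms with $\Delta_1$ and $\Delta_3$ differ by $O(1)$. On $\{1_u=1\}$ we have $h_0\lesssim z\{c(u)+z+b\}$. Integrating, we obtain
\begin{equation}\label{approx}
\|\zeta(u)-W_u\|_2^2\lesssim\epsilon^2\{c(u)+b\}.
\end{equation}
If $c(t)=0$, then $A_n(t)=\zeta(t)/m(t)$, and both $m(t)$ and $I_b(t)$ tend to $I_0(t)$. In this case \eqref{goal} follows from \eqref{approx}.

Now let $c=c(t)>0$, and write $m=m(t)$, $I=I_b(t)$ and $\pi=\pi_{\theta(t)}$. Then $m\asymp I\asymp\lambda$, and $A_n(t)=m^{-1}\int\zeta(t+s)\,\pi(ds)$. For all $u$, both $\|\zeta(u)\|_2$ and $\|W_u\|_2$ are $O_\prec(\epsilon)$. Chebyshev's inequality gives $\pi\{|s|>r_0\}\lesssim w^2$. By \eqref{approx} and Minkowski's inequality,
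\begin{equation}\label{approx2}
\|A_n(t)-W(1_J\phi_n)\|_2\lesssim\epsilon/\lambda,\qquad \phi_n=m^{-1}(\pi*K_b)(t-\cdot).
\end{equation}
The Fourier transform of $m^{-1}\pi$ at $y/b$ is $1/\{m+c\Psi_n(y)\}$, where
\[
\Psi_n(y)=\int_{a<|s|\le w}\{1-\cos(ys/b)\}j(s)\,ds\ge0 .
\]
For fixed $y\ne0$, the range $|s|<2b$ contributes $O(1)$, and $\int_2^{w/b}\cos(ys)\,ds/s$ is bounded. So $\Psi_n(y)=2\log(w/b)+O(1)$, and $m+c\Psi_n(y)=I+O(1)$. Moreover $I/\{m+c\Psi_n(y)\}\le I/m\lesssim1$ for all $y$. Plancherel's theorem and dominated convergence give
\[
\int\{I\phi_n-K_b(t-\cdot)\}^2\lesssim\frac1b\int|\hat K(y)|^2\Bigl\{\frac I{m+c\Psi_n(y)}-1\Bigr\}^2dy=o(1/b).
\]
By \eqref{W}, $\|W(1_J\phi_n)-W_t/I\|_2=o(\epsilon\lambda^{-1/2})$. Together with \eqref{approx2} and $\sigma_n(t)\asymp\epsilon\lambda^{-1/2}$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
The constants in Lemmas \ref{bounds}--\ref{toy} depend on the true distribution function only through upper bounds on its first two derivatives and lower bounds on its density and on $p$. These bounds are uniform over $\mathcal F$. The one exception is the term $o(b^2)$ in Lemma \ref{score}, which is uniformly $O(b^2)$. Also, $d_0r$ is uniformly bounded. So \eqref{sandwich} holds with probability tending to one uniformly over $\mathcal F$, if we take $\gamma_\eta=0$ and $\eta$ a large constant. The proof of Lemma \ref{clt}, with $O$ in place of $o$, gives $\|A_n(t)\|_2\lesssim\sigma_n(t)\asymp b^2$ uniformly. This proves the upper bound.

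For the lower bound we use Le Cam's two-point method, as in \cite[Section 2]{GK}. Let $\phi$ be smooth and supported in $[-1,1]$, with $\phi(0)=1$, and put $U=2c_1b^2\phi((\cdot-t)/b)$. For small $c_1$ we have $F_0+U\in\mathcal F$. Conditioning on the inspection times shows that the $\chi^2$ divergence of the law of one observation under $F_0+U$ from that under $F_0$ is
\[
\int\frac{U^2}{d_0}+\iint_{\mathcal T}\frac{\{U(y)-U(x)\}^2}{F_0(y)-F_0(x)}g(x,y)\,dx\,dy
\lesssim c_1^2b^5\Bigl\{1+\int_0^M\frac{z\{g(t,t)+z+b\}}{(z+b)^2}\,dz\Bigr\}\lesssim\frac{c_1^2}n .
\]
For small $c_1$, the laws of the two samples are therefore within $1/2$ in total variation. Since $U(t)=2c_1b^2$, the two error probabilities add up to at least $1/2$.
\end{proof}

\begin{proof}[The example in Remark \ref{correction}]
Let $M=1$, $F_0(t)=t$, $N=2$ and $g(x,y)=C_h\varphi((y-x)/h)$. Here $\varphi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and $C_h$ is the normalizing constant. This model is separated. We let $h\downarrow0$, with constants independent of $h$.

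By \eqref{r}, $d_0r$ is bounded, and $r(t)=C_h\{1/(1-t)-1/t\}$ for $\rho(t)\ge2h$. For $\gamma^*(t)=2t-1$, direct computation gives
\[
\cL\gamma^*(t)=d_0(t)\{g_2(t)/(1-t)-g_1(t)/t\}.
\]
This is bounded, and equals $\{1+O(h)\}d_0r$ on $\{\rho\ge2h\}$. Define $\omega$ as in \eqref{omega}, with $h$ in place of $b$. Then $|\cL(\gamma-\gamma^*)|\lesssim\omega+h$ and $\cL\omega=\omega+O(h\log(1/h))$. Lemma \ref{inteq}(i) gives $|\gamma-\gamma^*|\lesssim\omega+h\log(1/h)$. So $\beta(t)\to\mu_2(2t-1)$ for each $t\in(0,1)$.

In our notation, the quantities in \cite[Theorem 4.1]{G14} are
\begin{gather*}
\beta_1(t)=\frac{\mu_2d_0(t)}{2\sigma_1(t)}\Bigl\{\frac{h_{01}''(t)}{t}-\frac{h_{02}''(t)}{1-t}+\int_0^1\frac{\partial_t^2h_0(t,u)}{t-u}\,du\Bigr\},\\
\mathcal K\phi(t)=\frac1{I_0(t)}\int_0^1\frac{g(t,u)\phi(u)}{|t-u|}\,du .
\end{gather*}
Here $d_0(t)h_{01}''(t)/t$ and $d_0(t)h_{02}''(t)/(1-t)$ are bounded. The integral in $\beta_1$ vanishes by symmetry for $\rho(t)\ge2h$, and is $O(1/h)$ otherwise. Hence $|\beta_1|\lesssim1/\sigma_1\le1$.

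On compact subsets of $(0,1)$, $\sigma_1$ tends to infinity uniformly. For fixed $t$, the kernel of $\mathcal K$ gives vanishing mass to the complement of any neighborhood of $t$. Thus $\beta_1(t)+\mathcal K\beta_1(t)\to0$, and the two bias formulas differ for each $t\ne1/2$ once $h$ is small.
\end{proof}

\end{document}
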